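\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{re}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{A FIXED POINT PROOF OF LOCAL WELL-POSEDNESS FOR THE COMPRESSIBLE PRANDTL EQUATIONS IN TWO SPACE VARIABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give a short proof of the theorem of Wang, Xie and Yang that the two-dimensional compressible Prandtl equations are locally well-posed for data that increase strictly in the normal variable. The solution is obtained by reparametrizing an approximate solution in the normal variable. The Jacobian of the reparametrization solves a scalar equation in which no derivative is lost. One linear energy estimate and the contraction mapping principle then take the place of the Nash-Moser-H\"ormander scheme.

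\section{Introduction}

This paper is concerned with the boundary layer of a compressible isentropic flow along a no-slip wall. For $x\in\T=\R/\mathbb Z$ and $\eta\in\R^+$, the velocity $(u,v)$ in the layer satisfies
\begin{equation}\label{eq}
\begin{cases}
\cP(u,v):=u_t+uu_x+vu_\eta-\dfrac1\rho u_{\eta\eta}+P_x=0,\\[1mm]
\rho_t+(\rho u)_x+(\rho v)_\eta=0,
\end{cases}
\end{equation}
together with
\begin{equation}\label{bc}
u|_{t=0}=u_0,\qquad u|_{\eta=0}=v|_{\eta=0}=0,\qquad \lim_{\eta\to+\infty}u=U.
\end{equation}
The outer Euler flow enters through four functions of $(t,x)$. They are the wall values of its density $\rho$, its enthalpy $P$, its tangential velocity $U$, and the normal derivative $V$ of its normal velocity. These are related by
\begin{equation}\label{outer}
U_t+UU_x+P_x=0,\qquad \rho_t+(\rho U)_x+\rho V=0.
\end{equation}

For constant density, \eqref{eq} is Prandtl's system. Oleinik solved it locally under the condition $u_\eta>0$ by the Crocco transformation, see \cite{OS}, and Xin and Zhang \cite{XZ} found global weak solutions when the pressure is favorable. Without monotonicity the linearized problem can be ill-posed in Sobolev spaces \cite{GD}. In the monotone case, Sobolev solutions have been constructed by a Nash-Moser-H\"ormander iteration \cite{AWXY}, by a nonlinear energy estimate combined with three levels of approximation \cite{MW}, and by paralinearization \cite{CWZ}. The recent paper \cite{JLY} contains a local theory for $U\equiv1$ based on quasilinear weighted estimates in the Crocco variables, and \cite{ZW} treats data with degenerate critical points. For the compressible problem, Wang, Xie and Yang \cite{WXY} proved local well-posedness by extending the scheme of \cite{AWXY}. Further results for monotone data are in \cite{GGW,FRY}.

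Our purpose is to give an elementary proof of the theorem of \cite{WXY}, under the hypotheses of that paper. Write $\jp\eta=1+\eta$ and $D^\alpha=\p_x^{\alpha_1}\p_\eta^{\alpha_2}$, and fix integers $k_0\ge9$, $\gamma\ge2$ and a constant $\sigma_0>0$.

\medskip
\noindent\underline{\bf Assumptions (H) on the initial data}:
\begin{enumerate}
\item[(H1)] The compatibility conditions for \eqref{eq}--\eqref{bc} hold up to order $4k_0+2$ (see Section 2).
\item[(H2)] $\p_\eta u_0\ge\sigma_0\jp\eta^{-\gamma-2}$.
\item[(H3)] $\jp\eta^{\gamma+\alpha_2}D^\alpha(u_0-U(0,\cdot))\in L^2(\T\times\R^+)$ for $|\alpha|\le4k_0+2$.
\item[(H4)] $\jp\eta^{\gamma+2+\alpha_2}|D^\alpha\p_\eta u_0|\le1/\sigma_0$ for $|\alpha|\le3k_0$.
\end{enumerate}

With $\Omega_T=(0,T)\times\T\times\R^+$, the result reads as follows.

\begin{thm}\label{main}
Let $\rho>0$, $U$, $V$, $P$ be smooth on $[0,T_0]\times\T$ and satisfy \eqref{outer}, and assume {\rm(H)}. Then for some $T\in(0,T_0]$ the problem \eqref{eq}--\eqref{bc} has a classical solution $(u,v)$ such that, for every $l<\gamma+\frac12$,
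\begin{align}
\sum_{|m_1|+[(m_2+1)/2]\le k_0}\big\|\jp\eta^l\p_{(t,x)}^{m_1}\p_\eta^{m_2}(u-U)\big\|_{L^2(\Omega_T)}&<+\infty,\label{r1}\\
\sum_{|m_1|+[(m_2+1)/2]\le k_0-1}\ \sup_{\eta\in\R^+}\big\|\p_{(t,x)}^{m_1}\p_\eta^{m_2}(v-V\eta)(\cdot,\eta)\big\|_{L^2([0,T]\times\T)}&<+\infty.\label{r2}
\end{align}
It is the only classical solution with $u-U\in H^5(\Omega_T)$. In particular, it is the only one that satisfies \eqref{r1} for some $l>\frac12$.
\end{thm}

\begin{re}
{\rm(1)} The proof uses only finitely many derivatives of the outer flow, so a bound in a Sobolev space of sufficiently high order is enough. Constant density is allowed.

{\rm(2)} The solution stays monotone, and \eqref{r1}--\eqref{r2} follow from the pointwise bounds \eqref{con} and \eqref{nor}. The uniqueness statement does not require the second solution to be monotone.
\end{re}

We now describe the method. The difficulty in \eqref{eq} is that $v$ contains $\int_0^\eta u_x$, so that the term $vu_\eta$ loses a tangential derivative. We take a monotone approximate solution $u^a$ and look for $u$ in the form
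\begin{equation}\label{ans}
u\big(t,x,Y(t,x,z)\big)=u^a(t,x,z),\qquad Y(t,x,z)=\int_0^z\big(1+f(t,x,z')\big)\,dz'.
\end{equation}
In the variables $(t,x,z)$ the tangential velocity is the \emph{known} function $u^a$. The momentum equation expresses the mass flux across $\{z=\text{const}\}$ through $f$ and $f_z$ alone. Conservation of mass thus becomes a scalar equation for $f$, with zero flux at the wall. Its nonlinear part is the $z$-derivative of a quadratically small term that involves only $f$ and $f_z$, and the energy estimate for the linear part controls exactly such terms. So it suffices to invert one fixed linear operator and to apply the contraction principle. We need no smoothing operators, tame estimates, nonlinear approximate systems, maximum principles or higher order boundary conditions.

Several ideas come from earlier work. The substitution \eqref{ans} is a form of the Crocco transformation: $u^a_z/(1+f)$ is Crocco's unknown $u_\eta$, whose reciprocal is used in \cite{XZ}. The closest argument we know is that of Dalibard, Marbach and Rax \cite{DMR} for steady forward-backward problems. They take $u$ as the vertical variable in order to keep one linear operator and treat the nonlinearity as a perturbation. To first order, $f=-\p_\eta\big((u-u^a)/u^a_\eta\big)$, which is the good unknown of \cite{AWXY,WXY} up to a factor. From \cite{WXY} we also take the use of conormal derivatives, and the requirement that the error of $u^a$ decay as fast as $u^a_\eta$. The uniqueness proof is that of \cite{MW}, adapted to variable density. What we add is to label the level sets of $u$ by those of the approximate solution. The unknown is then small and vanishes at $t=0$, and its equation is uniformly parabolic in $z$, whereas Crocco's equation degenerates at $u=U$.

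Section 2 fixes the function spaces, and Section 3 solves the linear problem. In Section 4 we construct $u^a$, derive and solve the equation for $f$, and prove Theorem \ref{main}.

\section{Preliminaries}

Throughout the paper,
\[
\nu=1/\rho,\qquad s=k_0+2,
\]
and $\|\cdot\|$, $(\cdot,\cdot)$ are the norm and scalar product of $L^2$. The notation below is also used when the normal variable is called $z$. The conormal fields $Z=(Z_0,Z_1,Z_2)=(\p_t,\p_x,\eta\p_\eta)$ commute with each other, and $Z_2\p_\eta=\p_\eta(Z_2-1)$.

Two classes record pointwise decay on $\Omega_T$:
\begin{align*}
\cS^m_\mu&=\big\{g\in C^m(\overline{\Omega_T}):\ \jp\eta^{\mu+j}\p_{(t,x)}^\alpha\p_\eta^jg\in L^\infty\ \text{ for }|\alpha|+j\le m\big\},\\
\cW^m_\mu&=\big\{g:\ \jp\eta^{\mu}Z^\alpha g\in L^\infty\ \text{ for }|\alpha|\le m\big\}\supset\cS^m_\mu .
\end{align*}
The following rules hold for $\cS$ and, in the same form, for $\cW$.
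\begin{itemize}
\item $\cS^m_\mu\cdot\cS^m_{\mu'}\subset\cS^m_{\mu+\mu'}$.
\item If $g\in\cS^m_\mu$ and $\inf\jp\eta^\mu g>0$, then $1/g\in\cS^m_{-\mu}$.
\item If $g\in\cS^m_\mu$ and $\mu>1$, then $\int_0^\eta g\in\cS^m_0$.
\end{itemize}
They follow from Leibniz' formula and from $Z_2\int_0^\eta g=\int_0^\eta(Z_2+1)g$.

For the energy estimate we use the spaces $H^m_{co}$ and $\cX^m$ with norms
\[
\|g\|_m^2=\sum_{|\alpha|\le m}\|Z^\alpha g\|^2,\qquad \|g\|_{\cX^m}^2=\|g\|_m^2+\|g_\eta\|_m^2 .
\]
Multiplication by an element of $\cW^m_0$ is bounded on $H^m_{co}$. We write $H^m_{co,+}$ and $\cX^m_+$ for the closed subspaces of functions that keep their regularity when extended by zero to $t<0$.

\begin{lem}\label{alg}
If $g\in\cX^s$ and $|\alpha|\le s-2$, then $Z^\alpha g$ is continuous on $\overline{\Omega_T}$ and $|Z^\alpha g|\le C\|g\|_{\cX^s}$. Moreover $\|gh\|_{\cX^s}\le C\|g\|_{\cX^s}\|h\|_{\cX^s}$, and $\cX^s_+$ is a subalgebra of $\cX^s$.
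\end{lem}

\begin{proof}
The norm of $\cX^s$ is equivalent to $\sum_{|\alpha|\le s}\|Z^\alpha g\|_{L^2_{t,x}(H^1_\eta)}$. By Sobolev's embedding in the two variables $(t,x)$, we have $Z^\alpha g\in C_{t,x}(H^1_\eta)$ for $|\alpha|\le s-2$. This gives the first claim. In each term of Leibniz' formula for $Z^\alpha(gh)$, $|\alpha|\le s$, one factor carries at most $s/2\le s-2$ derivatives. Estimate that factor in $L^\infty_{t,x}(H^1_\eta)$ and the other in $L^2_{t,x}(H^1_\eta)$, and use that $H^1(\R^+)$ is an algebra. The same argument applies to the extensions by zero.
\end{proof}

Finally we rewrite the equations in terms of $\phi=U-u$. By \eqref{outer}, the second equation of \eqref{eq} together with $v|_{\eta=0}=0$ is equivalent to
\begin{equation}\label{v}
v=V\eta+w[\phi],\qquad w[\phi]=\nu\int_0^\eta(\rho\phi)_x\,d\eta' .
\end{equation}
For this $v$ we have $\cP(u,v)=Q(\phi)-L\phi$, where
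\begin{equation}\label{LQ}
L\phi=\phi_t+(U\phi)_x+V\eta\phi_\eta,\qquad Q(\phi)=\nu\phi_{\eta\eta}+\phi\phi_x-w[\phi]\phi_\eta .
\end{equation}
The rules above show that
\begin{equation}\label{Q}
Q(\cS^m_\mu)\subset\cS^{m-2}_{\mu+1}\qquad\text{for }\mu>1,\ m\ge2.
\end{equation}

Let $\phi_0=U(0,\cdot)-u_0$. Differentiating $L\phi=Q(\phi)$ in $t$ at $t=0$ determines recursively the values $\phi_j(x,\eta)$ that $\p_t^j\phi|_{t=0}$ must take. The compatibility conditions state that
\begin{equation}\label{comp}
\phi_j|_{\eta=0}=\p_t^jU|_{t=0}.
\end{equation}
We use them only for $0\le j\le s$. Since $2s\le4k_0+2$, this is covered by (H1) whether the order is counted in time derivatives or in normal derivatives.

\section{Well-posedness of the linear problem}

Consider on $\Omega_{T_1}$, for a fixed $T_1>0$, the problem
\begin{equation}\label{lin}
\begin{cases}
Af-\p_z(\nu f_z+a_4f+G)=F,\\
(\nu f_z+a_4f+G)|_{z=0}=0,
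\end{cases}
\qquad Af:=f_t+a_1f_x+a_2zf_z+a_3f .
\end{equation}
For $f\in\cX^1$ we understand \eqref{lin} in either of the equivalent forms
\begin{gather}
\nu f_z+a_4f+G=\int_0^z(Af-F)\,dz',\label{int}\\
B(f,\varphi):=(Af,\varphi)+(\nu f_z+a_4f,\varphi_z)=(F,\varphi)-(G,\varphi_z)\quad\text{for all }\varphi\in\cX^0.\label{weak}
\end{gather}

\begin{thm}\label{linear}
Let $a_1,\dots,a_4\in\cS^s_0$. There is a bounded linear operator $\cK:H^s_{co,+}\times H^s_{co,+}\to\cX^s_+$ such that $f=\cK(F,G)$ solves \eqref{lin}.
\end{thm}

\begin{proof}
We use elliptic regularization, in the manner of \cite{KN}. Extend the $a_i$ and $\log\nu$ to all $t\in\R$ by higher order reflection and a cut-off. Extend $F$ and $G$ by zero for $t<0$, and across $t=T_1$ by reflection and a cut-off. This operation is linear and bounded in $H^s_{co}$. Multiplying $f,F,G$ by $e^{-\lambda t}$ adds $\lambda(f,\varphi)$ to $B$. It is therefore enough to solve the problem with this extra term on $\R\times\T\times\R^+$, for one large $\lambda$. Below, $c$ and $C$ are positive constants independent of $\lambda$ and $\varepsilon$.

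(1) {\it The regularized problem.} On $\cV=\{f\in H^1_{co}:f_z\in L^2\}$ define, for $\varepsilon>0$,
\[
B_\varepsilon(f,\varphi)=B(f,\varphi)+\lambda(f,\varphi)+\varepsilon\sum_{i=0}^2(Z_if,Z_i\varphi).
\]
Integration by parts gives $|(Af,f)|\le C\|f\|^2$. Hence, for large $\lambda$,
\begin{equation}\label{coer}
B_\varepsilon(f,f)\ge\tfrac\lambda2\|f\|^2+c\|f_z\|^2+\varepsilon\|Zf\|^2 .
\end{equation}
By the Lax-Milgram lemma, for $F,G\in L^2$ there is a unique $f\in\cV$ with
\begin{equation}\label{reg}
B_\varepsilon(f,\varphi)=(F,\varphi)-(G,\varphi_z)\quad\text{for all }\varphi\in\cV,
\end{equation}
and it satisfies
\begin{equation}\label{basic}
\lambda\|f\|^2+\|f_z\|^2+\varepsilon\|Zf\|^2\le C\big(\lambda^{-1}\|F\|^2+\|G\|^2\big).
\end{equation}

(2) {\it Conormal derivatives.} The flows of the $Z_i$ are the translations in $t$ and $x$ and the dilations in $z$. They preserve the domain and the space $\cV$, and they commute with $Z$. Suppose $F,G\in H^1_{co}$. A difference quotient of $f$ along the flow of $Z_i$ solves \eqref{reg} with data that stay bounded in $L^2$, so it is bounded in $\cV$ by \eqref{basic}. In the limit, $Z_if\in\cV$ solves \eqref{reg} with the data
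\begin{align*}
F_i&=Z_iF-(Z_ia_1)Z_1f-(Z_ia_2)Z_2f-(Z_ia_3)f,\\
G_i&=Z_iG+(Z_i\nu)f_z+(Z_ia_4)f-\delta_{i2}(2\nu f_z+a_4f+G).
\end{align*}
For $F,G\in H^s_{co}$ this step can be repeated. Thus, for $|\alpha|\le s$, the function $Z^\alpha f\in\cV$ solves \eqref{reg} with data $F_\alpha,G_\alpha$ of the following form:
\begin{itemize}
\item $F_\alpha$ is a combination of the $Z^\beta F$ and $Z^\beta f$ with $|\beta|\le|\alpha|$;
\item $G_\alpha$ is a combination of the $Z^\beta G$ with $|\beta|\le|\alpha|$, and of the $Z^\beta f$ and $Z^\beta f_z$ with $|\beta|<|\alpha|$.
\end{itemize}
The coefficients are conormal derivatives of $\nu$ and the $a_i$ of order at most $|\alpha|$, up to constants. Put $E_k=\lambda\|f\|_k^2+\|f_z\|_k^2$ and $E_{-1}=0$. Applying \eqref{basic} to $Z^\alpha f$ for $|\alpha|\le k\le s$ gives
\[
E_k\le C\big(\|F\|_s^2+\|G\|_s^2+\lambda^{-1}\|f\|_k^2+E_{k-1}\big).
\]
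Fix $\lambda$ so large that the third term on the right is absorbed. By induction on $k$,
\[
\|f\|_{\cX^s}\le C(\|F\|_s+\|G\|_s).
\]

(3) {\it The limit.} As $\varepsilon\to0$, a subsequence converges weakly in $\cX^s$. The limit $f$ obeys the same bound and solves \eqref{reg} with $\varepsilon=0$, and by density it does so for all $\varphi\in\cX^0$. Suppose that $F=G=0$ for $t<t_0$, and take $\varphi=f\mathbf 1_{t<t_0}$. The time derivative contributes $\frac12\|f(t_0)\|^2_{L^2_{x,z}}\ge0$, so the computation behind \eqref{coer} gives $f=0$ for $t<t_0$. With $t_0=0$ this shows that $f$ vanishes for $t<0$. Applied to the difference of two solutions, it shows that $f$ is unique, and hence linear in $(F,G)$.
\end{proof}

\section{Iteration scheme and convergence}

\subsection{The approximate solution}

\begin{pro}\label{app}
For some $T_1\in(0,T_0]$ there is $\phi^a\in\cS^{s+3}_{\gamma+1}$ on $\Omega_{T_1}$ such that $u^a=U-\phi^a$ and $v^a=V\eta+w[\phi^a]$ have the following properties.
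\begin{enumerate}
\item[\rm(i)] $u^a|_{t=0}=u_0$, $u^a|_{\eta=0}=0$, and $u^a_\eta\ge\frac12\sigma_0\jp\eta^{-\gamma-2}$.
\item[\rm(ii)] $\cP(u^a,v^a)\in\cS^{s+1}_{\gamma+2}$, and $\p_t^j\cP(u^a,v^a)|_{t=0}=0$ for $j<s$.
\end{enumerate}
\end{pro}

\begin{proof}
By (H3), $\jp\eta^{\gamma+1/2}\phi_0$ belongs to $H^{4k_0+2}$ in the variables $(x,\log\jp\eta)$. Sobolev's embedding gives $\phi_0\in\cS^{4k_0}_{\gamma+1/2}$. By (H4) and integration from $\eta=+\infty$, we also have $\phi_0\in\cS^{3k_0}_{\gamma+1}$.

The transport operator $L$ is inverted explicitly. The characteristic through $(t,x,\eta)$ is $\tau\mapsto(\tau,\xi,\kappa\eta)$, where $\xi$ and $\kappa>0$ are smooth functions of $(\tau,t,x)$. The solution of $L\phi=g$, $\phi|_{t=0}=\phi_0$ is
\[
\phi(t,x,\eta)=\xi_x\,\phi_0(\xi,\kappa\eta)\big|_{\tau=0}+\int_0^t\xi_x\,g(\tau,\xi,\kappa\eta)\,d\tau .
\]
Both terms preserve every class $\cS^m_\mu$. Define $\phi^0,\dots,\phi^s$ by
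\[
L\phi^0=0,\qquad L\phi^n=Q(\phi^{n-1}),\qquad \phi^n|_{t=0}=\phi_0 .
\]
Then $\phi^0\in\cS^{4k_0}_{\gamma+1/2}\cap\cS^{3k_0}_{\gamma+1}$. Induction on $n$, using \eqref{Q} with $\mu=\gamma+\frac12$, gives $\phi^n-\phi^0\in\cS^{4k_0-2n}_{\gamma+3/2}$. Since $k_0\ge9$, we have $s+3\le4k_0-2s\le3k_0$. Hence $\phi^{s-1},\phi^s\in\cS^{s+3}_{\gamma+1}$.

Differentiating $L\phi^n=Q(\phi^{n-1})$ in $t$ at $t=0$ reproduces the recursion that defines the $\phi_j$. By induction on $n$, therefore, $\p_t^j\phi^n|_{t=0}=\phi_j$ for $j\le n$. Now correct the boundary value by setting
\[
\phi^a=\phi^s+\zeta e^{-\eta},\qquad \zeta=U-\phi^s|_{\eta=0}.
\]
Then $\phi^a\in\cS^{s+3}_{\gamma+1}$ and $u^a|_{\eta=0}=0$. By \eqref{comp}, $\p_t^j\zeta|_{t=0}=0$ for $j\le s$, so $\p_t^j\phi^a|_{t=0}=\phi_j$ for $j\le s$. This gives $u^a|_{t=0}=u_0$ and the second claim in (ii). The first claim in (ii) follows from \eqref{Q} with $\mu=\gamma+1$, because
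\[
\cP(u^a,v^a)=Q(\phi^a)-Q(\phi^{s-1})-L(\zeta e^{-\eta}).
\]
Finally $|\p_tu^a_\eta|\le C\jp\eta^{-\gamma-2}$, so (H2) gives the lower bound in (i) for small $T_1$.
\end{proof}

From now on the normal variable of $u^a$, $v^a$ and $\phi^a$ is called $z$. Set
\[
\chi=\frac{u^a_{zz}}{u^a_z},\qquad R=\frac{\rho\,\cP(u^a,v^a)}{u^a_z},\qquad q=2\chi+R-\rho\, w[\phi^a].
\]
By Proposition \ref{app},
\begin{equation}\label{coef}
\chi,\,R,\,q\in\cS^{s+1}_0,\qquad \p_t^jR|_{t=0}=0\quad\text{for }j<s.
\end{equation}

\subsection{The change of unknown}

Let $f\in\cX^s_+$ with $|f|\le\frac12$, and write
\[
h=1+f,\qquad \frac1h=1-f+N,\qquad N=N(f)=\frac{f^2}{1+f}.
\]
By Lemma \ref{alg}, the function $Y=\int_0^zh$ is $C^1$ up to the boundary and $C^{k_0}$ for $z>0$. For each $(t,x)$ it is a diffeomorphism of $[0,\infty)$, and it is the identity at $t=0$. Define $u$ by \eqref{ans} and $v$ by \eqref{v}. Then \eqref{bc} and the second equation of \eqref{eq} hold. The next identity is the main point of the paper.

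\begin{lem}\label{key}
At $\eta=Y(t,x,z)$, $z>0$, we have $u_\eta=u^a_z/h$ and
\begin{equation}\label{id}
\frac{\rho\,\cP(u,v)}{u_\eta}=f_z+qf+R-N_z-\chi N-\int_0^z\big[(\rho f)_t+(\rho u^af)_x+(\rho Vz'f)_{z'}\big]\,dz'.
\end{equation}
\end{lem}

\begin{proof}
The chain rule gives
\[
u_\eta=\frac{u^a_z}h,\qquad u_t=u^a_t-Y_tu_\eta,\qquad u_x=u^a_x-Y_xu_\eta,\qquad
u_{\eta\eta}=u_\eta\Big[\Big(\frac1h\Big)_z+\frac\chi h\Big].
\]
Since $\int_0^Y\rho u\,d\eta=\int_0^z\rho u^ah\,dz'$, the continuity equations for $(u,v)$ and $(u^a,v^a)$ yield
\begin{align*}
\rho v=-\int_0^Y\big[\rho_t+(\rho u)_x\big]d\eta
&=\rho(Y_t+u^aY_x)-\int_0^z\big[(\rho h)_t+(\rho u^ah)_x\big]dz'\\
&=\rho(Y_t+u^aY_x)+\rho v^a-I,
\end{align*}
where $I=\int_0^z[(\rho f)_t+(\rho u^af)_x]\,dz'$. The terms containing $Y_t$ and $Y_x$ therefore cancel in the material derivative:
\[
\rho(u_t+uu_x+vu_\eta)=\rho(u^a_t+u^au^a_x)+u_\eta(\rho v^a-I).
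\]
By the definition of $R$ we have $\rho(u^a_t+u^au^a_x+P_x)=hu_\eta(R+\chi-\rho v^a)$. Altogether,
\[
\frac{\rho\,\cP(u,v)}{u_\eta}=h(R+\chi-\rho v^a)+\rho v^a-I-\Big(\frac1h\Big)_z-\frac\chi h .
\]
Substituting $h=1+f$, $1/h=1-f+N$ and $v^a=Vz+w[\phi^a]$ gives \eqref{id}.
\end{proof}

By \eqref{outer}, the integrand in \eqref{id} equals $\rho Af$, where $A$ is as in \eqref{lin} with
\[
a_1=u^a,\qquad a_2=V,\qquad a_3=-\nu(\rho\phi^a)_x .
\]
Put $a_4=\nu q$, so that $a_1,\dots,a_4\in\cS^s_0$. The function $R$ need not decay, so we split it:
\[
\nu R=G^a+\int_0^zF^a\,dz',\qquad G^a=\nu e^{-z}R,\qquad F^a=\nu\,\p_z\big((1-e^{-z})R\big).
\]
Dividing \eqref{id} by $\rho$ and comparing with \eqref{int}, we see that $\cP(u,v)=0$ in $\Omega_T$ as soon as $f$ solves \eqref{lin} in $\Omega_T$ with
\begin{equation}\label{data}
F=F^a,\qquad G=G^a-\nu\big(N(f)_z+\chi N(f)\big).
\end{equation}

\subsection{The contraction}

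All norms in this subsection are taken on $\Omega_{T_1}$, so the constants do not depend on $T$. By \eqref{coef}, $F^a$ and $G^a$ belong to $\cS^s_1$, and their time derivatives of order less than $s$ vanish at $t=0$. Taylor's formula gives
\[
|Z^\alpha F^a|+|Z^\alpha G^a|\le Ct^{s-|\alpha|}\jp z^{-1},\qquad|\alpha|\le s.
\]
Let $\theta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<T\le T_1$ put $\theta_T(t)=\theta(t/T)$. The conormal derivatives of $\theta_TF^a$ and $\theta_TG^a$ of order at most $s$ are bounded by $C\jp z^{-1}\mathbf 1_{t\le2T}$. So these two functions belong to $H^s_{co,+}$, with norms at most $C\sqrt T$. With $\cK$ from Theorem \ref{linear}, define
\[
\Phi(f)=\cK\Big(\theta_TF^a,\ \theta_TG^a-\nu\big(N(f)_z+\chi N(f)\big)\Big)
\]
on the closed ball of radius $\delta$ in $\cX^s_+$. For small $\delta$, Lemma \ref{alg} shows that $|f|\le\frac12$ on this ball and that $N(f)=\sum_{k\ge2}(-f)^k$ converges in the algebra $\cX^s_+$. Hence
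\[
\|\Phi(0)\|_{\cX^s}\le C\sqrt T,\qquad
\|\Phi(f)-\Phi(g)\|_{\cX^s}\le C\|N(f)-N(g)\|_{\cX^s}\le C'\delta\|f-g\|_{\cX^s}.
\]
Choose $\delta$ with $C'\delta\le\frac12$, and then $T$ with $C\sqrt T\le\delta/2$. Then $\Phi$ is a contraction of the ball into itself. Its fixed point $f$ solves \eqref{lin}, \eqref{data} for $t\le T$, where $\theta_T=1$. The corresponding pair $(u,v)$ therefore solves \eqref{eq}--\eqref{bc} in $\Omega_T$.

\subsection{Regularity of the solution}

By Lemma \ref{alg}, $h\in\cW^{k_0}_0$. Write $Y=z\hat h$ with $\hat h=\int_0^1h(t,x,\tau z)\,d\tau$. Then $\hat h\in\cW^{k_0}_0$ and $\frac12\le\hat h\le\frac32$. Conormal derivatives are ordinary derivatives in the variables $(t,x,\log z)$. In these variables the change of coordinates is
\[
\log\eta=\log z+\log\hat h .
\]
Its derivatives of orders $1$ to $k_0$ are bounded, and its Jacobian is $h/\hat h\ge\frac13$. So the derivatives of its inverse of these orders are bounded too. Since $\jp Y$ and $\jp z$ are comparable, the change of coordinates preserves each class $\cW^{k_0}_\mu$. It carries $\phi^a$ to $\phi=U-u$ and $u^a_z/h$ to $u_\eta$. Thus
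\begin{equation}\label{con}
\phi\in\cW^{k_0}_{\gamma+1},\qquad u_\eta\in\cW^{k_0}_{\gamma+2},\qquad u_\eta\ge c\jp\eta^{-\gamma-2}.
\end{equation}

Higher normal derivatives are read off from the equation. We claim that
\begin{equation}\label{nor}
\p_\eta^j\phi\in\cW^{k_0-[j/2]}_{\gamma+1}\qquad\text{for }0\le j\le2k_0+1.
\end{equation}
For $j\le1$ this is contained in \eqref{con}. Let $j\ge2$, put $k=k_0-[j/2]$, and assume \eqref{nor} for all smaller indices. Then $\p_\eta^i\phi\in\cW^{k+1}_{\gamma+1}$ for $i\le j-2$, and $\p_\eta^{j-1}\phi\in\cW^k_{\gamma+1}$. For $w=w[\phi]$ we have
\begin{equation}\label{w}
w\in\cW^{k_0-1}_0,\qquad \p_\eta^iw=\nu\big(\rho\,\p_\eta^{i-1}\phi\big)_x\quad(i\ge1),
\end{equation}
so $\p_\eta^iw\in\cW^k_0$ for $i\le j-2$. Apply $\p_\eta^{j-2}$ to
\[
\phi_{\eta\eta}=\rho\big(\phi_t+(U\phi)_x+VZ_2\phi-\phi\phi_x+w\phi_\eta\big),
\]
and note that $\p_\eta^{j-2}Z_2=(Z_2+j-2)\p_\eta^{j-2}$. Every term on the right lies in $\cW^k_{\gamma+1}$, which proves \eqref{nor}.

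In particular, all derivatives of $\phi$ of order at most $k_0$ are bounded, so the solution is classical up to the boundary. Since $\jp\eta^{l-\gamma-1}\in L^2(\R^+)$ for $l<\gamma+\frac12$, \eqref{nor} implies \eqref{r1}. Finally, \eqref{nor} and \eqref{w} imply \eqref{r2}.

\subsection{Uniqueness}

Let $\omega=u_\eta$ and $b=\omega_\eta/\omega$. Using \eqref{con} for $\eta\ge1$ and \eqref{nor} for $\eta\le1$, we get $\omega\in\cS^3_{\gamma+2}$ and $b\in\cS^2_1$.

Let $(u',v')$ be another classical solution with $u'-U\in H^5(\Omega_T)$. By Sobolev's embedding, $u'$ is $C^3$ with bounded derivatives. By the continuity equation, $v'_\eta$ is bounded and $|v'|\le C\eta$. Set
\[
d=u'-u,\qquad e=v'-v,\qquad \cL=\p_t+u'\p_x+v'\p_\eta-\nu\p_\eta^2 .
\]
Subtract the two systems, and then differentiate in $\eta$ using $d_x+e_\eta=-\nu\rho_xd$. This gives
\[
\cL d=-u_xd-e\omega,\qquad
\cL d_\eta=(\nu\rho_x\omega-\omega_x)d-(u'_x+v'_\eta)d_\eta-e\omega_\eta .
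\]
As in \cite{MW}, the function $e$ drops out of the equation for $g=d_\eta-bd=\omega(d/\omega)_\eta$:
\[
\cL g=(2\nu b_\eta-u'_x-v'_\eta)d_\eta+(\nu\rho_x\omega-\omega_x+bu_x-\cL b)d .
\]
Since $b\in\cS^2_1$, it follows that $|\cL g|\le C(|g|+\jp\eta^{-1}|d|)$. Moreover $d=\omega\int_0^\eta g/\omega$, and $\omega$ is comparable to the decreasing function $\jp\eta^{-\gamma-2}$. Hence $|d|\le C\int_0^\eta|g|$. Hardy's inequality now gives $\|\cL g\|\le C\|g\|$, where the norms are those of $L^2(\T\times\R^+)$ at a fixed time.

At $\eta=0$ we have $d=e=0$, and the equation for $d$ gives $d_{\eta\eta}=0$. So $g_\eta=-bg$ there. Multiply $\cL g$ by $\rho g$ and integrate over $\Omega_t$, using $\rho_t+(\rho u')_x+(\rho v')_\eta=0$ and $g|_{t=0}=0$. The boundary terms at height $\eta$ are bounded by $C\jp\eta\iint(g^2+g_\eta^2)\,dx\,d\tau$. This tends to zero along a sequence $\eta\to+\infty$, because $g,g_\eta\in L^2(\Omega_T)$. We obtain
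\[
\frac12\|\sqrt\rho\,g(t)\|^2+\int_0^t\|g_\eta\|^2d\tau\le\int_0^t\!\!\int_\T bg^2\big|_{\eta=0}\,dx\,d\tau+C\int_0^t\|g\|^2d\tau .
\]
The boundary term is absorbed by means of $\int_\T g^2|_{\eta=0}\,dx\le2\|g\|\|g_\eta\|$, and Gronwall's inequality gives $g=0$. Hence $u'=u$, and $v'=v$ by \eqref{v}. This proves Theorem \ref{main}. \qed

\end{document}
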